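\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Testing Polynomials at Irrational Points without Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Kao test whether an integer polynomial is zero by evaluating it
once, at truncated square roots of primes with random signs. Their main
theorem says that the error probability falls as the precision grows,
while the number of random bits stays fixed. We give a short,
self-contained proof of this theorem for the same algorithm. One
observation replaces all of the field theory: when the translates of a
function are multiplied together over its own support, the product takes
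only one nonzero value. The only fact needed about irrational numbers is
that the square root of a squarefree integer greater than $1$ is
irrational. As a supplement, we obtain the same kind of trade-off, with a
different precision bound, at integer points.
\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that we can evaluate an integer polynomial $Q(x_1,\ldots,x_q)$
but cannot afford to expand it, and that we must decide whether it is
zero. The classical test of DeMillo and Lipton \cite{DL}, Schwartz
\cite{Sch} and Zippel \cite{Zip} evaluates $Q$ at a random integer point,
and it pays for a smaller error probability with more random bits. Chen
and Kao \cite{CK} showed that one can pay with precision instead. If $x_i$
has degree at most $d_i$, their test uses
$K=\sum_i\lceil\log(d_i+1)\rceil$ random bits, and it errs with
probability at most $1/t$ when run with a precision linear in $t$
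\cite[Theorem~2.3]{CK}. (We write $\log$ for the binary logarithm.) Lewin
and Vadhan \cite{LV} carried the method over to arbitrary fields. Agrawal
and Biswas \cite{AB} and Klivans and Spielman \cite{KS} obtained related
trade-offs with different tests.

The proof in \cite{CK} draws three facts from algebra. First, the square
roots of $K$ distinct primes generate a field of degree $2^K$; this is
Besicovitch's theorem \cite{Bes}. Second, the signed sums substituted for
the variables have the largest possible degrees in the resulting tower of
fields. Third, the product of the conjugates of an algebraic integer is an
integer. Elementary substitutes are known, but they treat these facts
separately. Roth \cite{Roth} proves the first by induction on a tower of
fields, and Boreico \cite{Bor} collects several other proofs. Aymone,
Figueredo, Iyer, and T\'afula \cite[Lemma~2.1]{AFIT} prove the third for
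linear forms by a parity argument, and then invoke Besicovitch's theorem
to see that the product is nonzero.

In \S\ref{sec:main}, we prove the Chen--Kao theorem without assuming any
of the three. The proof is simpler in two respects:
\begin{itemize}
\item A single product shows at once that the conjugates are nonzero and
that they multiply to an integer (Lemma~\ref{lem:product}). No field
extension, automorphism, or algebraic integer appears, and there is no
induction on the primes.
\item The degrees of the signed sums are never computed. It is enough that
different signs give different sums, and the same lemma provides this.
\end{itemize}
Multiplying and averaging over sign changes are familiar devices
\cite{Bor,AFIT}. The step that we have not seen elsewhere is to multiply
only over the signs at which the function is nonzero. The algorithm, and
the concluding count of small factors in a product of absolute value at
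least $1$, are due to Chen and Kao. Their formula for the precision needs
a correction when $K\le 3$, which we explain after Theorem~\ref{th:main}.

In \S\ref{sec:int}, we give a short test at integer points for readers who
need the trade-off but not this particular algorithm. Nothing in
\S\ref{sec:main} depends on it.

\section{An elementary analysis of the Chen--Kao test}\label{sec:main}
We fix the following notation.
\begin{itemize}
\item The integer polynomial $Q(x_1,\ldots,x_q)$ has degree at most $d_i$
in $x_i$ and total degree at most $d$. It has at most $Z$ monomials, with
coefficients of absolute value at most $c$. Here $c,d,Z\ge1$.
\item Put $k_i=\lceil\log(d_i+1)\rceil$, $k=\max_i k_i$, and
$K=\sum_i k_i$. We assume $K\ge1$, since otherwise $Q$ is a constant.
\item Let $p_1<\cdots<p_K$ be the first $K$ primes. Partition
$\{1,\ldots,K\}$ into blocks $J_1,\ldots,J_q$ with $|J_i|=k_i$.
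\item Put $\rho=k\sqrt{p_K}$, and let $\psi$ be any number with
$2^\psi\ge cZ\rho^d$. Thus $\rho>1$ and $\psi>0$.
\item Let $\Omega=\{1,-1\}^K$, with coordinatewise multiplication and
identity $\mathbf 1$. We write $\E$ for the average over $\eps\in\Omega$.
For $I\subseteq\{1,\ldots,K\}$, put $\eps_I=\prod_{j\in I}\eps_j$ and
$p_I=\prod_{j\in I}p_j$.
\item A function of $\eps\in\Omega$ is \emph{integral} if it is a
polynomial in $\eps_1\sqrt{p_1},\ldots,\eps_K\sqrt{p_K}$ with integer
coefficients.
\end{itemize}

\begin{lemma}\label{lem:product}
If an integral function $f$ is not identically zero, then
$\prod_{\eps\in\Omega}f(\eps)$ is a nonzero integer.
\end{lemma}
\begin{proof}
Let $S=\{\delta\in\Omega: f(\delta)\ne0\}$, and put
\[
g(\eps)=\prod_{\delta\in S}f(\eps\delta),\qquad N=g(\mathbf 1)\ne0 .
\]
If $\eps S=S$, then $g(\eps)$ has the same factors as $g(\mathbf 1)$.
Otherwise some $\eps\delta$ lies outside $S$, and $g(\eps)=0$. So $g$
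takes no values other than $0$ and $N$.

Each factor $f(\eps\delta)$ is an integral function of $\eps$, and hence
so is $g$. Using $(\eps_j\sqrt{p_j})^2=p_j$, write
$g=\sum_I a_I\sqrt{p_I}\,\eps_I$ with integers $a_I$. Since
$\E[\eps_I\eps_{I'}]=0$ for $I\ne I'$,
\[
a_I\sqrt{p_I}=\E[g\,\eps_I],
\]
and the right side is a rational multiple of $N$. For $I=\emptyset$ it is
a nonzero multiple, so $N$ is rational. For $I\neq\emptyset$ the number
$\sqrt{p_I}$ is irrational, so $a_I=0$. Thus $g$ is constant, and its
value is the integer $a_\emptyset=N$. In particular $\eps S=S$ for every
$\eps$. Hence $S=\Omega$, and $N$ is the product in the statement.
\end{proof}

We apply the lemma to the integral functions
\[
\pi_i(\eps)=\sum_{j\in J_i}\eps_j\sqrt{p_j},\qquad
F(\eps)=Q(\pi_1(\eps),\ldots,\pi_q(\eps)).
\]

\begin{lemma}\label{lem:grid}
If $Q\not\equiv0$, then $\prod_{\eps\in\Omega}|F(\eps)|\ge1$.
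\end{lemma}
\begin{proof}
Flipping the signs in a nonempty set $I\subseteq J_i$ decreases $\pi_i$ by
$2\sum_{j\in I}\eps_j\sqrt{p_j}$. This integral function is positive at
$\mathbf 1$, so by Lemma~\ref{lem:product} it is never zero. Therefore
$\pi_i$ takes $2^{k_i}>d_i$ distinct values. The blocks are disjoint, so
we can choose these values independently for $i=1,\ldots,q$. Substitute
them into $Q$ one variable at a time, each time avoiding the at most $d_i$
values that make the remaining polynomial zero. This yields an $\eps$ with
$F(\eps)\ne0$, and Lemma~\ref{lem:product} applies to $F$.
\end{proof}

The test evaluates $F$ approximately, at a random $\eps$ and with an
integer precision $\ell$.

\begin{algorithm}[Chen and Kao]\label{alg:ck}\rm\mbox{}
\begin{enumerate}
\item Draw $\eps$ uniformly from $\Omega$.
\item Compute $r_j=2^{-\ell}\lfloor2^\ell\sqrt{p_j}\rfloor$ for each $j$,
and $\pi_i'=\sum_{j\in J_i}\eps_jr_j$ for each $i$.
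\item Compute $\Delta=Q(\pi_1',\ldots,\pi_q')$. Answer ``zero'' if
$\Delta=0$, and ``nonzero'' otherwise.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:main}
Let $t>1$ and $\ell\ge t\psi+1+\log d$. Algorithm~\ref{alg:ck} uses
exactly $K$ random bits, whatever the value of $t$. If $Q\equiv0$, it is
always correct. If $Q\not\equiv0$, then with probability at least $1-1/t$
we have $|\Delta|\ge2^{-\ell}$, and so the answer is correct.
\end{theorem}
\begin{proof}
Only the last assertion needs proof. The numbers $\pi_i$ and $\pi_i'$ have
absolute value at most $\rho$, and they differ by at most
$k2^{-\ell}\le\rho2^{-\ell}$. Replacing one factor at a time, we see that
a product of at most $d$ of the $\pi_i$ changes by at most
$d\rho^d2^{-\ell}$ when each $\pi_i$ becomes $\pi_i'$. Summing over the
monomials of $Q$ gives, for every $\eps$,
\[
|F|\le2^\psi,\qquad |F-\Delta|\le d\,2^{\psi-\ell}.
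\]
Let $\alpha$ be the fraction of the $\eps$ for which $|\Delta|<2^{-\ell}$.
For these $\eps$ we have $|F|\le 2d\,2^{\psi-\ell}\le2^{\psi-t\psi}$. By
Lemma~\ref{lem:grid},
\[
0\le\E\log|F|\le\psi-\alpha t\psi ,
\]
and so $\alpha\le1/t$.
\end{proof}

\emph{Remark.} Chen and Kao state their theorem with
\[
\psi=\log c+\log Z+d\log\bigl(k\sqrt K\ln K\bigr),
\]
relying on the estimate $p_K\le K\ln^2K$. This estimate holds for all
$K\ge4$. One checks $K=4,5$ directly, and for $K\ge6$ it follows from the
bound $p_K<K(\ln K+\ln\ln K)$ of Rosser and Schoenfeld \cite{RS}. So for
$K\ge4$ their $\psi$ is admissible above, and Theorem~\ref{th:main} gives
their theorem with the same constants.

For $K\le3$ the estimate is false, so their proof does not apply, and our
theorem has $\sqrt{p_K}$ in place of $\sqrt K\ln K$. Some such correction
is necessary. Their formula is undefined for $K=1$. For $K=2$, take
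$Q=1024x_1-1448$ with the bounds $d_1=d_2=1$, $d=512$, $c=1448$, $Z=2$.
Their $\psi$ is then negative, so $\ell=10$ is allowed for every $t$, yet
the test errs with probability $1/2$.

Since the algorithm is unchanged, so are its running time and its
applications in \cite{CK} to perfect matching and multiset equality.

\section{A companion test at integer points}\label{sec:int}
Here we follow the plan of Agrawal and Biswas \cite{AB}: make a Kronecker
substitution, and then reduce by a random member of a nearly coprime
family. Their moduli are polynomials, while ours are consecutive integers.
Reduction by a random integer goes back at least to Sch\"onhage
\cite{Scho}. The partial fraction argument below is a standard way to
bound least common multiples; compare Nair \cite{Nair}.

\begin{itemize}
\item Take $c$ to be an integer, and put $B=c+1$.
\item Put $D_i=\prod_{j<i}(d_j+1)$ for $1\le i\le q+1$.
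\item Put $\kappa=\lceil\log D_{q+1}\rceil\le K$ and $n=2^\kappa$.
\end{itemize}

\begin{theorem}\label{th:int}
Let $t>1$, and let $M\ge(Bn)^t$ be an integer. Using $\kappa$ random bits,
draw $m$ uniformly from $\{M,\ldots,M+n-1\}$. If $Q\not\equiv0$, then
$Q(B^{D_1}\bmod m,\ldots,B^{D_q}\bmod m)=0$ with probability less than
$1/t$.
\end{theorem}
\begin{proof}
In $N=Q(B^{D_1},\ldots,B^{D_q})$, distinct monomials of $Q$ become
distinct powers $B^e$ with $e<n$. Since $\sum_{e<h}cB^e<B^h$ for every
$h$, the leading term outweighs the rest, and $0<|N|<B^n$. The value in
the statement is congruent to $N$ modulo $m$. So it can vanish only if $m$
lies in the set $T$ of divisors of $N$ in $\{M,\ldots,M+n-1\}$.

We may assume that $T$ is nonempty. Expanding $1/\prod_{m\in T}(x+m)$ in
partial fractions and setting $x=0$ gives
\[
\frac{N\,(n-1)!}{\prod_{m\in T}m}
=\sum_{m\in T}\frac Nm\cdot
\frac{(n-1)!}{\prod_{m'\in T\setminus\{m\}}(m'-m)} .
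\]
For $m=M+a$, the last denominator divides $a!\,(n-1-a)!$, which divides
$(n-1)!$. Hence the left side is a nonzero integer. It follows that
$M^{|T|}\le|N|\,(n-1)!<(Bn)^n$, and so $|T|<n/t$.
\end{proof}

With the least admissible $M$, the coordinates have
$t(\log(c+1)+\kappa)+O(1)$ bits, and repeated squaring computes them. This
length is at most $t\psi+O(1)$ when $d\ge K\ge4$. It can be larger when
$d$ is much smaller than $K$, so Theorem~\ref{th:int} does not replace
Theorem~\ref{th:main} in general.

\begin{thebibliography}{99}\small
\bibitem{AB} M. Agrawal and S. Biswas, \emph{Primality and identity
testing via Chinese remaindering}, J. ACM, 50 (2003), pp.~429--443. Also
ECCC TR99-018.
\bibitem{AFIT} M. Aymone, S. Figueredo, S. Iyer, and C. T\'afula,
\emph{Quantitative linear independence for square roots},
arXiv:2609.14161, 2026.
\bibitem{Bes} A. S. Besicovitch, \emph{On the linear independence of
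fractional powers of integers}, J. London Math. Soc., 15 (1940), pp.~3--6.
\bibitem{Bor} I. Boreico, \emph{Linear independence of radicals}, Harvard
College Math. Review, 2 (2008), pp.~87--92.
\bibitem{CK} Z.-Z. Chen and M.-Y. Kao, \emph{Reducing randomness via
irrational numbers}, arXiv:cs/9907011, 1999. Preliminary version in Proc.
29th STOC, 1997, pp.~200--209.
\bibitem{DL} R. A. DeMillo and R. J. Lipton, \emph{A probabilistic remark
on algebraic program testing}, Inform. Process. Lett., 7 (1978),
pp.~193--195.
\bibitem{KS} A. R. Klivans and D. Spielman, \emph{Randomness efficient
identity testing of multivariate polynomials}, in Proc. 33rd STOC, 2001,
pp.~216--223.
\bibitem{LV} D. Lewin and S. Vadhan, \emph{Checking polynomial identities
over any field: Towards a derandomization?}, in Proc. 30th STOC, 1998,
pp.~438--447.
\bibitem{Nair} M. Nair, \emph{On Chebyshev-type inequalities for primes},
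Amer. Math. Monthly, 89 (1982), pp.~126--129.
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas
for some functions of prime numbers}, Illinois J. Math., 6 (1962),
pp.~64--94.
\bibitem{Roth} R. L. Roth, \emph{On extensions of $\mathbb Q$ by square
roots}, Amer. Math. Monthly, 78 (1971), pp.~392--393.
\bibitem{Scho} A. Sch\"onhage, \emph{On the power of random access
machines}, in Proc. 6th ICALP, 1979, pp.~520--529.
\bibitem{Sch} J. T. Schwartz, \emph{Fast probabilistic algorithms for
verification of polynomial identities}, J. ACM, 27 (1980), pp.~701--717.
\bibitem{Zip} R. Zippel, \emph{Probabilistic algorithms for sparse
polynomials}, in Proc. EUROSAM, 1979, pp.~216--226.
\end{thebibliography}

\end{document}
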